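\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[textheight=8.95in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Classification of Quasimodular MacMahon-Type Series]{The Classification of Quasimodular MacMahon-Type Series}
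\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazaroglu, Pandey, and Singh showed that their variations $\cU_{t,k,r}(a;q)$ of MacMahon's series are quasimodular when $r=k$ and $a\in\{0,\pm1,2\}$. We decide quasimodularity for all $t,k,r\in\N$ and all $a\in\IC$: it holds exactly when $r=k$ and $a$ is twice the cosine of a rational multiple of $\pi$. In each such case we find the exact weight, the exact depth, and, up to sign, the full modular group. We then allow an arbitrary rational function $R$ in the summand. The resulting series are quasimodular for infinitely many $t$ if and only if $R(1/x)=R(x)$ and the poles of $R$ are roots of unity. For sums over weakly increasing indices, a single value of $t$ already forces both conditions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

MacMahon's generalized divisor sums \cite{MacMahon} are the coefficients of
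\[
\sum_{1\le n_1<\cdots<n_t}\frac{q^{n_1+\cdots+n_t}}{(1-q^{n_1})^2\cdots(1-q^{n_t})^2},
\]
which is a quasimodular form of mixed weight by work of Andrews and Rose \cite{AR,Rose}. Amdeberhan, Andrews, and Tauraso \cite{AAT} found that this property survives certain changes of the denominator. Building on this, Nazaroglu, Pandey, and Singh \cite{NPS} considered, for $t,k,r\in\N$, the series
\[
\cU_{t,k,r}(a;q):=\sum_{1\le n_1<\cdots<n_t}\ \prod_{i=1}^t\frac{q^{rn_i}}{(1+aq^{n_i}+q^{2n_i})^k}.
\]
Their main result \cite[Theorem 1.1]{NPS} says that $\cU_{t,k,k}(a;q)$ is quasimodular of level $4,3,6,2$ for $a=0,1,-1,2$, with highest weight $tk$ in the first three cases and $2tk$ in the last.

Later work is best described in terms of a rational function. Throughout, $R\in\IC(x)$ is nonzero and satisfies $R(0)=0$, and we put
\[
\cU_t(R;q):=\sum_{1\le n_1<\cdots<n_t}R(q^{n_1})\cdots R(q^{n_t}),\qquad
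\cU^\star_t(R;q):=\sum_{1\le n_1\le\cdots\le n_t}R(q^{n_1})\cdots R(q^{n_t}).
\]
We call $R$ \emph{symmetric} if $R(1/x)=R(x)$, and \emph{admissible} if in addition all of its poles are roots of unity. Shintani \cite{Shintani} proved that both series are quasimodular, with upper bounds for the weight and the level, when $R$ is symmetric and its denominator is a power of a cyclotomic polynomial $\Phi_N$. Hong-Minh and Mozgovoy \cite{HM} extended the quasimodularity to all admissible $R\in\Q(x)$, and to symmetrized sums involving several such functions.

These theorems give sufficient conditions. In the other direction, failure of quasimodularity for unbalanced exponents is remarked upon in \cite{BCIP,NPS}, where odd weight Eisenstein series appear, but we know of no general criterion. The difficulty is that $\cU_t(R;q)$ is a polynomial in several Lambert series, whose non-modular parts might cancel. Our first theorem settles the question for the whole family $\cU_{t,k,r}(a;q)$. Here \emph{quasimodular} means equal to a finite sum of holomorphic quasimodular forms of integral weights on some finite index subgroup of $\SL_2(\Z)$, which need not be a congruence subgroup.

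\begin{theorem}\label{thm:main}
Let $t,k,r\in\N$ and $a\in\IC$.
\begin{enumerate}[leftmargin=*]
\item[(1)] The series $\cU_{t,k,r}(a;q)$ is quasimodular if and only if $r=k$ and $a=-2\cos(2\pi\theta)$ with $\theta\in\Q$.
\end{enumerate}
Suppose that this is the case, and let $N$ be the denominator of $\theta$.
\begin{enumerate}[leftmargin=*]
\item[(2)] Its highest weight is exactly $tk$ if $N\ge3$, and exactly $2tk$ if $N\le2$.
\item[(3)] Its depth is exactly $\lfloor t/2\rfloor$ if $k=1$ and $N\geq 3$, or if $k$ is odd and $N=4$. In all other cases its depth is exactly $t$.
\item[(4)] It is quasimodular on $\Gamma_1(N)$, and every group on which it is quasimodular is contained in $\pm\Gamma_1(N)$. In particular, its level is exactly $N$.
\end{enumerate}
\end{theorem}

\begin{example}
For $a=\frac{1-\sqrt5}{2}$, the series $\cU_{t,1,1}(a;q)$ has highest weight $t$, depth $\lfloor t/2\rfloor$, and level $5$. For $a=\frac12$, all of the series $\cU_{t,k,r}(a;q)$ are holomorphic in $|q|<1$, but none of them is quasimodular.
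\end{example}

Part (1) is an instance of a converse to the theorems of \cite{Shintani,HM} which holds for arbitrary $R$. For symmetric $R$, let $d$ denote the largest order of a pole of $R$.

\begin{theorem}\label{thm:general}
The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item[(1)] The function $R$ is admissible.
\item[(2)] Both $\cU_t(R;q)$ and $\cU_t^\star(R;q)$ are quasimodular for every $t\in\N$.
\item[(3)] The series $\cU_t^\star(R;q)$ is quasimodular for at least one $t\in\N$.
\item[(4)] The series $\cU_t(R;q)$ is quasimodular for infinitely many $t\in\N$.
\end{enumerate}
If these conditions hold and all poles of $R$ are $N$-th roots of unity, then both series are quasimodular on $\Gamma_1(N)$, and the highest weight of $\cU_t(R;q)$ is exactly $td$.
\end{theorem}

For most $R$, one value of $t$ is also enough in (4).

\begin{theorem}\label{thm:single}
Suppose that $\cU_t(R;q)$ is quasimodular for one $t\in\N$. Then $R$ is symmetric. Moreover, $R$ is admissible in each of the following cases:
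\begin{enumerate}[leftmargin=*]
\item[(1)] $d\ge2$, and $x=1$ is not a pole of order $d$;
\item[(2)] the poles of order exactly $d$ are roots of unity.
\end{enumerate}
\end{theorem}

In particular, Shintani's symmetry hypothesis is necessary for each individual series in his family.

\begin{corollary}
Let $t,k,N\in\N$ and $0\ne Q\in x\IC[x]$, and put $R=Q/\Phi_N^k$. Each of $\cU_t(R;q)$ and $\cU_t^\star(R;q)$ is quasimodular if and only if $R$ is symmetric.
\end{corollary}

\begin{remarks}\hfill\break
(1) We have $\pm\Gamma_1(N)=\Gamma_0(N)$ exactly for $N\in\{1,2,3,4,6\}$. These levels correspond to MacMahon's value $a=-2$ and to the four values treated in \cite{NPS}.\\
(2) The case $t=1$ of Theorem \ref{thm:general} (3) says that the Lambert series $\sum_{n\geq1}R(q^n)$ is quasimodular if and only if $R$ is admissible.\\
(3) We do not know whether the two conditions in Theorem \ref{thm:single} can be dropped. What remains undecided is a finite set of $t\ge2$ for each symmetric $R$ which has a pole of order $d$ away from the roots of unity and for which either $d=1$ or $x=1$ is a pole of order $d$. Example \ref{ex:cancel} shows that unexpected cancellation does occur among these functions.
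\end{remarks}

Section \ref{sec:prelim} collects the background. In Section \ref{sec:sym}, we show that a lack of symmetry prevents the asymptotic expansion at $q=1$ from terminating. For symmetric $R$ this expansion always terminates, and the obstruction lies in the exponentially small terms. In Section \ref{sec:move}, we use those terms to show that a quasimodular series is unaffected when the poles that are not roots of unity are moved in a suitable way. This leads to Theorems \ref{thm:general} and \ref{thm:single} in Section \ref{sec:general}, and to Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions}
Let $L_j:=\sum_{n\ge1}R(q^n)^j$, a meromorphic function in $|q|<1$. We abbreviate $\cU_t=\cU_t^{-}:=\cU_t(R;q)$ and $\cU_t^{+}:=\cU_t^\star(R;q)$, with $\cU_0^\pm:=1$. For $\eps=\pm1$, define polynomials $P_t^\eps$ by
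\[
\sum_{t\ge0}P_t^\eps(y_1,\dots,y_t)X^t:=\exp\Bigg(\sum_{j\ge1}\frac{\eps^{j-1}}{j}y_jX^j\Bigg).
\]
Taking the logarithm of $\prod_{n\ge1}(1-\eps XR(q^n))^{-\eps}$ gives, as in \cite{NPS,Shintani},
\begin{equation}\label{eq:newton}
\cU_t^\eps=P_t^\eps(L_1,\dots,L_t).
\end{equation}
The polynomial $P_t^\eps$ is homogeneous of weight $t$ if $y_j$ has weight $j$. Its only term of total degree $t$ is $y_1^t/t!$, and
\begin{equation}\label{eq:partial}
\frac{\partial P_t^\eps}{\partial y_j}=\frac{\eps^{j-1}}{j}P^\eps_{t-j}\qquad(1\le j\le t).
\end{equation}
Since $\cU_t$ vanishes at $q=0$ to order exactly $\frac{t(t+1)}2\operatorname{ord}_0R$,
\begin{equation}\label{eq:indep}
\cU_0,\cU_1,\cU_2,\dots\ \text{ are linearly independent over }\IC.
\end{equation}

\subsection{Quasimodular forms and Eisenstein--Kronecker functions}
We write $e(v):=e^{2\pi iv}$, $q=e(\tau)$ with $\tau$ in the upper half-plane $\IH$, and $\sigma:=-1/\tau$. Let $G_2:=-\frac1{24}+\sum_{m,n\ge1}mq^{mn}$. The ring of quasimodular forms on a finite index subgroup $\Gamma$ is graded by weight, and it is the polynomial ring in $G_2$ over the ring of modular forms on $\Gamma$ (see \cite{KZ}). The \emph{depth} is the degree in $G_2$. We let $\SL_2(\Z)$ act on the union of these rings by ring automorphisms $F\mapsto F|\gamma$, through the slash operator on modular forms and trivially on $G_2$. Then $F$ is quasimodular on $\Gamma$ if and only if $\Gamma$ fixes $F$.

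Since $G_2(\tau)=\sigma^2G_2(\sigma)+\frac{i\sigma}{4\pi}$, every quasimodular $F$ has a convergent expansion
\begin{equation}\label{eq:cusp}
F(\tau)=\sum_{m\ge0}F_m(\sigma)\,e(m\sigma/M),
\end{equation}
where $M\in\N$ and the $F_m$ are polynomials of bounded degree. This is the only property used in our proofs of non-quasimodularity.

For $\ell\in\N$, set
\[
\Psi_\ell(v):=\sum_{n\in\Z}\frac1{(v+n)^\ell},\qquad E_\ell(v,\tau):=\sum_{m\in\Z}\Psi_\ell(v+m\tau),
\]
where both sums are taken symmetrically. The symbols $\Psi_\ell(0)$ and $E_\ell(0,\tau)$ denote the same sums without the singular term. We recall some classical facts from \cite{Weil}. Both functions have parity $(-1)^\ell$ and period $1$ in $v$. The function $E_\ell$ has poles only on $\Z\tau+\Z$, with principal part $v^{-\ell}$ at $0$. Moreover,
\begin{align}
\Psi_\ell(v)&=-\pi i\,\delta_{\ell,1}+\frac{(-2\pi i)^\ell}{(\ell-1)!}\sum_{m\ge1}m^{\ell-1}e(mv)\qquad(\im v>0),\label{eq:lipschitz}\\
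E_\ell(v+\tau,\tau)&=E_\ell(v,\tau)-2\pi i\,\delta_{\ell,1},\label{eq:elliptic}\\
E_\ell(v,\tau)&=\sigma^\ell E_\ell(v\sigma,\sigma)+2\pi i\sigma\,(v\,\delta_{\ell,1}-\delta_{\ell,2}),\label{eq:inversion}
\end{align}
and \eqref{eq:inversion} holds for $v=0$ as well. For $\xi=(\xi_1,\xi_2)\in\Q^2/\Z^2$, with the zero class represented by $(0,0)$, put
\[
E_\ell^\xi(\tau):=E_\ell(\xi_1\tau+\xi_2,\tau)+2\pi i\,\xi_1\delta_{\ell,1}.
\]
These are Hecke's Eisenstein series (see \cite[Chapter 4]{DS}). The function $E^\xi_\ell+8\pi^2\delta_{\ell,2}G_2$ is a modular form of weight $\ell$, and
\begin{equation}\label{eq:hecke}
E_\ell^\xi|\gamma=E_\ell^{\xi\gamma}\qquad(\gamma\in\SL_2(\Z)).
\end{equation}

\subsection{Asymptotic expansions and factorially divergent series}
The first lemma is standard (cf.\ \cite{Zagier}).

\begin{lemma}\label{lem:mellin}
Let $S\in\IC(x)$ vanish at $0$, and let $\sum_l g_lu^l$ be the Laurent expansion of $g(u):=S(e^{-u})$ at $0$. As $z\to0$ along an open ray in $\re z>0$ containing no pole of $g$, we have, for some constant $I$,
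\[
\sum_{n\ge1}g(nz)\sim\frac{I-g_{-1}\log z}{z}+\sum_{l\ne-1}g_l\,\zeta(-l)z^l.
\]
\end{lemma}

\begin{proof}
Write $z=Tz_0$ with $T>0$. The Mellin transform of $T\mapsto g(Tz_0)$ is meromorphic, with at most simple poles at $s=-l$ of residue $g_lz_0^l$. It decays exponentially in vertical strips, because $g$ is holomorphic and exponentially small at infinity in a sector around the ray. Multiply it by $\zeta(s)$, apply Mellin inversion, and move the contour to the left.
\end{proof}

Now fix $\varrho>0$ and a finite set $\Omega$ of complex numbers of modulus $\varrho$. Let $\mathcal G$ be the space of $\phi=\sum_l\phi_lz^l\in\IC((z))$ for which there are series $\Delta_\omega\phi=\sum_mc_{\omega,m}z^m\in\IC((z))$, one for each $\omega\in\Omega$, such that for every $K\in\Z$
\begin{equation}\label{eq:late}
\phi_l=\sum_{\omega\in\Omega}\sum_{m<K}c_{\omega,m}\Gamma(l-m)\,\omega^{m-l}+O\big(\Gamma(l-K)\varrho^{-l}\big)\qquad(l\to\infty).
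\end{equation}
The series $\Delta_\omega\phi$ are unique, because a nontrivial linear combination of the sequences $(\varrho/\omega)^l$ has positive mean square and so does not tend to $0$. Laurent polynomials lie in $\mathcal G$ and are killed by every $\Delta_\omega$. The maps $\Delta_\omega$ are elementary versions of \'Ecalle's alien derivatives. For a single $\omega$, the next lemma is due to Borinsky \cite{Borinsky}, following Bender \cite{Bender}, and the proof is the same.

\begin{lemma}\label{lem:alien}
The space $\mathcal G$ is a ring, and each $\Delta_\omega:\mathcal G\to\IC((z))$ is a derivation.
\end{lemma}

\begin{proof}
Multiplication by $z^{\pm1}$ preserves $\mathcal G$ and commutes with $\Delta_\omega$. So we may assume that $\phi,\psi\in\mathcal G$ and all $\Delta_\omega\phi,\Delta_\omega\psi$ are power series. Then $\phi_l,\psi_l=O(\Gamma(l)\varrho^{-l})$ for $l\ge1$. For fixed $K\ge1$, the log-convexity of $\Gamma$ gives
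\[
\sum_{n=K}^{l-K}\Gamma(n)\Gamma(l-n)\le2\Gamma(K)\Gamma(l-K)+l\,\Gamma(K+1)\Gamma(l-K-1)=O(\Gamma(l-K)).
\]
Hence the $l$-th coefficient of $\phi\psi$ is $\sum_{n<K}(\phi_n\psi_{l-n}+\psi_n\phi_{l-n})+O(\Gamma(l-K)\varrho^{-l})$. Inserting \eqref{eq:late} for $\psi_{l-n}$ and $\phi_{l-n}$, with $K-n$ in place of $K$, yields \eqref{eq:late} for $\phi\psi$ with the series $\phi\Delta_\omega\psi+\psi\Delta_\omega\phi$.
\end{proof}

\section{Necessity of the symmetry}\label{sec:sym}

Put $q=e^{-z}$, and fix a ray in $\re z>0$ that avoids the poles of $R(e^{-z})$. Let $\widehat L_j\in\IC((z))$ be the expansion of $L_j$ from Lemma \ref{lem:mellin} with the logarithmic term deleted. Fix $\eps=\pm1$, and put $\widehat U_t:=P_t^\eps(\widehat L_1,\dots,\widehat L_t)$.

\begin{theorem}\label{thm:sym}
If $R$ is not symmetric, then $\widehat U_0,\widehat U_1,\dots$ are linearly independent over $\IC[z,z^{-1}]$, and $\cU_t^\eps$ is not quasimodular for any $t\in\N$.
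\end{theorem}

\begin{proof}
If $\cU_t^\eps$ is quasimodular, then by \eqref{eq:cusp} its asymptotic expansion is a polynomial in $\sigma=2\pi i/z$. Comparing the terms free of $\log z$ in \eqref{eq:newton} gives $\widehat U_t\in\IC[z^{-1}]$. As $\widehat U_0=1$, the second claim follows from the first.

For the first claim, suppose that there is a relation
\begin{equation}\label{eq:relation}
C_0\widehat U_0+\dots+C_t\widehat U_t=0,\qquad C_n\in\IC[z,z^{-1}],\quad C_t\ne0,
\end{equation}
and take $t$ minimal. Clearly $t\geq1$. Let $\sum_l h_{j,l}u^l$ be the Laurent expansion at $0$ of the odd function $h_j(u):=R(e^{-u})^j-R(e^u)^j$. For $l\ge1$, the value $\zeta(-l)$ is $0$ if $l$ is even and $2\,l!\,\zeta(l+1)(2\pi i)^{-l-1}$ if $l$ is odd. Therefore
\begin{equation}\label{eq:coeff}
[z^l]\widehat L_j=\frac{l!\,\zeta(l+1)}{(2\pi i)^{l+1}}\,h_{j,l}\qquad(l\ge1).
\end{equation}

Suppose first that one of $h_1,\dots,h_t$ has a pole. By periodicity it has a nonzero pole. Let $Z$ consist of those nonzero poles of $h_1,\dots,h_t$ that have the least modulus, say $\varrho_0$. Subtracting principal parts shows that, for some $\varrho_1>\varrho_0$,
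\[
h_{j,l}=\sum_{u\in Z}H_{j,u}(l)\,u^{-l}+O(\varrho_1^{-l})\qquad(1\le j\le t),
\]
where the polynomial $H_{j,u}$ is nonzero exactly when $h_j$ has a pole at $u$. Now $\zeta(l+1)=1+O(2^{-l})$, and $l!\,H_{j,u}(l)$ is a finite linear combination of the $\Gamma(l+m)$ with $m\geq 1$. Thus \eqref{eq:coeff} shows that $\widehat L_1,\dots,\widehat L_t$ lie in the ring $\mathcal G$ attached to $\Omega=2\pi iZ$. It also shows that $\Delta_{2\pi iu}\widehat L_j$ is a Laurent polynomial which is nonzero exactly when $h_j$ has a pole at $u$.

Fix $\omega\in\Omega$, and let $j\le t$ be minimal with $\Delta_\omega\widehat L_j\ne0$. By Lemma \ref{lem:alien} and \eqref{eq:partial}, applying $\Delta_\omega$ to \eqref{eq:relation} gives a relation over $\IC[z,z^{-1}]$ among $\widehat U_0,\dots,\widehat U_{t-j}$. The coefficient of $\widehat U_{t-j}$ is $\frac{\eps^{j-1}}jC_t\Delta_\omega\widehat L_j\ne0$, contradicting the minimality of $t$.

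Hence $h_1,\dots,h_t$ are entire. For $j\le t$, we can then write $R(x)^j-R(1/x)^j=Q_j(x)-Q_j(1/x)$ with a polynomial $Q_j=\sum_{m\ge1}Q_{j,m}x^m$, and $Q_1\ne0$ because $R$ is not symmetric. Formula \eqref{eq:coeff} applies equally to $\sum_nQ_j(q^n)$. So $\widehat L_j$ differs by a Laurent polynomial from the expansion of
\[
\sum_{n\ge1}Q_j(q^n)=\sum_{m\ge1}\frac{Q_{j,m}}{e^{mz}-1}.
\]
In particular, $\widehat L_1,\dots,\widehat L_t$ define meromorphic functions on $\IC$ whose nonzero poles are simple. Every nonzero point $z_0$ of $2\pi i(\frac1{\deg Q_1}+\Z)$ is a pole of $\widehat L_1$, and we choose one with $C_t(z_0)\ne0$. As $y_1^n/n!$ is the only term of degree $n$ in $P_n^\eps$, the function $\widehat U_n$ has a pole of order exactly $n$ at $z_0$ for $n\le t$. This contradicts \eqref{eq:relation}.
\end{proof}

\section{Moving the poles of a symmetric function}\label{sec:move}

In this section $R$ is symmetric. Then $f(v):=R(e(v))$ is even, has period $1$, and tends to $0$ as $\im v\to\pm\infty$. Let $\cP$ be its set of poles, and let $\cP_0:=\{p\in\cP:0\le\re p<1\}$, a finite nonempty set. The function $R$ is admissible if and only if $\cP\subset\Q$. Let $d(p)$ be the order of the pole $p$, and define $c_{j,\ell}(p)$ for $p\in\IC$ by
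\[
f(u-p)^j=\sum_{\ell\ge1}c_{j,\ell}(p)u^{-\ell}+O(1)\qquad(u\to0).
\]
We have $c_{j,\ell}(-p)=(-1)^\ell c_{j,\ell}(p)$. The number $w(p):=c_{1,d}(p)$ is nonzero exactly for the poles of order $d$, and $c_{j,jd}(p)=w(p)^j$.

\subsection{Decomposition into Eisenstein--Kronecker functions}
For poles at roots of unity, the following is another form of the partial fraction computations in \cite{NPS,Shintani}.

\begin{lemma}\label{lem:decomp}
There are constants $\kappa_j$ such that
\[
L_j=\kappa_j+\frac12\sum_{p\in\cP_0}\sum_{\ell\geq1}c_{j,\ell}(p)E_\ell(p,\tau).
\]
\end{lemma}

\begin{proof}
The difference $f(v)^j-\sum_{p\in\cP_0}\sum_\ell c_{j,\ell}(p)\Psi_\ell(v+p)$ is entire and periodic. Since $\sum_{p\in\cP_0}c_{j,1}(p)=0$ by parity, it tends to $0$ as $\im v\to\pm\infty$, and so it vanishes. Now sum over $v=m\tau$ with $m\ne0$.
\end{proof}

\subsection{The deformation}
Let $\lambda$ be a $\Q$-linear form on the $\Q$-span of $\cP$ with $\lambda(1)=0$ and $\lambda(\cP)\subset\Z$. We can choose $\lambda$ to be nonzero at any prescribed pole outside $\Q$. For an indeterminate $Y$, define
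\begin{align*}
\cL_j(Y;b,\sigma)&:=\kappa_j+\frac12\sum_{p\in\cP_0}\sum_{\ell\ge1}c_{j,\ell}(p)\Big(Y^\ell E_\ell\big(p\sigma+\lambda(p)b,\sigma\big)+2\pi iY(p\,\delta_{\ell,1}-\delta_{\ell,2})\Big),\\
\cV_t^\eps(Y;b,\sigma)&:=P_t^\eps(\cL_1,\dots,\cL_t).
\end{align*}
These are polynomials in $Y$, of degrees at most $jd$ and $td$, whose coefficients are meromorphic in $(b,\sigma)\in\IC\times\IH$. By Lemma \ref{lem:decomp} and \eqref{eq:inversion}, we have $\cL_j(\sigma;0,\sigma)=L_j$, and hence $\cV_t^\eps(\sigma;0,\sigma)=\cU_t^\eps$.

Choose $\sigma_0\in\IH$ such that $\im(p\sigma_0)\ne0$ for all nonzero $p\in\cP$, and let $\cP^+$ be the set of $p\in\cP$ with $\im(p\sigma_0)>0$. Let $\sigma=T\sigma_0$ with $T>0$, and let $b$ be real. Pairing $p$ with $-p$ and using \eqref{eq:lipschitz}, we obtain
\begin{equation}\label{eq:expansion}
\frac12\sum_{p\in\cP_0}c_{j,\ell}(p)E_\ell\big(p\sigma+\lambda(p)b,\sigma\big)
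=K_{j,\ell}+\frac{(-2\pi i)^\ell}{(\ell-1)!}\sum_{p\in\cP^+}c_{j,\ell}(p)\sum_{m\ge1}m^{\ell-1}e\big(mp\sigma+m\lambda(p)b\big).
\end{equation}
Here $K_{j,\ell}$ is independent of $b$ and $T$, and $K_{j,\ell}=\zeta(\ell)c_{j,\ell}(0)$ for $\ell\ge2$.

\begin{theorem}\label{thm:move}
If $\cU_t^\eps$ is quasimodular, then $\cV_t^\eps(Y;b,\sigma)$ is independent of $b$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the additive monoid generated by $\cP^+$. Below any given bound, $\im(\omega\sigma_0)$ is attained by only finitely many $\omega\in\mathcal M$. For real $b$ and $\sigma=T\sigma_0$, formula \eqref{eq:expansion} gives an absolutely convergent expansion
\[
\cV_t^\eps(Y;b,\sigma)=\sum_{\omega\in\mathcal M}V_\omega(Y)\,e\big(\omega\sigma+\lambda(\omega)b\big),
\]
with polynomials $V_\omega\in\IC[Y]$ of degree at most $td$.

Set $Y=\sigma$ and $b=0$, and subtract the expansion \eqref{eq:cusp} of $\cU_t^\eps$. We get an identity $\sum_\omega W_\omega(\sigma)e(\omega\sigma)=0$ on the ray, and we claim that all of the polynomials $W_\omega$ vanish. If not, keep the nonzero terms for which $\im(\omega\sigma_0)$ is least, and among them those of largest degree. Dividing the identity by their common order of magnitude shows that a nontrivial finite linear combination of the functions $e(T\re(\omega\sigma_0))$ tends to $0$ as $T\to\infty$. The frequencies are distinct, so this combination has positive mean square, a contradiction.

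It follows that $V_\omega=0$ unless $\omega\in\Q$, in which case $\lambda(\omega)=0$. Thus $\partial_b\cV_t^\eps=0$ for real $b$ and $\sigma$ on the ray, and therefore everywhere by the identity theorem.
\end{proof}

\begin{corollary}\label{cor:nu}
Put $\nu_j:=\sum_{p\in\cP_0}\lambda(p)c_{j,1}(p)$. If $\cU_t$ is quasimodular, then $\nu_1=\dots=\nu_t=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:elliptic}, we have $\cL_j(\sigma;m\sigma,\sigma)=L_j-\pi im\sigma\nu_j$ for $m\in\Z$. So $\cV_t^-(\sigma;m\sigma,\sigma)$ is a polynomial in $m$, which is constant by Theorem \ref{thm:move}. By \eqref{eq:partial}, the vanishing of its linear coefficient reads $\sum_{j=1}^t\frac{(-1)^{j-1}}j\nu_j\,\cU_{t-j}=0$. Now use \eqref{eq:indep}.
\end{proof}

\subsection{The leading coefficient}
Let $\cT_t(b,\sigma)$ be the coefficient of $Y^{td}$ in $\cV_t^-$. By homogeneity,
\begin{equation}\label{eq:top}
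\cT_t=P_t^-(y_1,\dots,y_t),\qquad y_j=\frac12\sum_{p\in\cP_0}w(p)^j\Big(E_{jd}\big(p\sigma+\lambda(p)b,\sigma\big)+2\pi ip\,\delta_{jd,1}\Big).
\end{equation}
In the range of \eqref{eq:expansion}, this becomes
\begin{equation}\label{eq:topgen}
\sum_{t\ge0}\cT_tX^t=A(X)\exp\Bigg(\sum_{p\in\cP^+}\sum_{m\ge1}\frac{B(m^dw(p)X)}{m}\,e\big(mp\sigma+m\lambda(p)b\big)\Bigg),
\end{equation}
where, for some constant $c$,
\[
B(X):=\sum_{j\ge1}\frac{(-1)^{j-1}(-2\pi i)^{jd}}{j\,(jd-1)!}X^j,\qquad
A(X)=\begin{cases}\prod_{n\ge1}\big(1+w(0)Xn^{-d}\big)&\text{if }d\ge2,\\ e^{cX}&\text{if }d=1.\end{cases}
\]
Note that $[X^t]B\ne0$ for all $t\ge1$, and that either $A=1$ or every coefficient of $A$ is nonzero.

\begin{lemma}\label{lem:top}
If all $p\in\cP$ with $d(p)=d$ are rational, then $\cT_t\ne0$ for every $t\ge0$.
\end{lemma}

\begin{proof}
We have $\cT_0=1$, so let $t\geq1$ and $T\to\infty$ in \eqref{eq:topgen}. If $A\ne1$, then $\cT_t$ tends to $[X^t]A\ne0$. If $A=1$, let $p$ be the least positive pole of order $d$. Then $e(-p\sigma)\cT_t$ tends to $w(p)^t[X^t]B\ne0$.
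\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:single}}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:general}}
Suppose that $R$ is admissible, with $\cP\subset\frac1N\Z$. Then $E_\ell(p,\tau)=E_\ell^{(0,p)}$ is fixed by $\Gamma_1(N)$ for $p\in\cP_0$. By Lemma \ref{lem:decomp} and \eqref{eq:newton}, the series $\cU_t^\pm$ are quasimodular on $\Gamma_1(N)$, with weights at most $td$. Let $F$ be the weight $td$ component of $\cU_t$. By \eqref{eq:hecke} and \eqref{eq:top}, we have $F|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=\cT_t$, which is nonzero by Lemma \ref{lem:top}. This proves that (1) implies (2), together with the last sentence of the theorem.

Clearly (2) implies (3) and (4). By Theorem \ref{thm:sym}, each of (3) and (4) forces $R$ to be symmetric. It remains to show that both fail when $R$ is symmetric and $\cP\not\subset\Q$. Choose $\lambda$ not identically zero on $\cP$.

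\smallskip
\noindent\emph{Failure of (3).} Let $p_0\in\cP_0$ maximize $\lambda$, and put $\lambda_0:=\lambda(p_0)>0$. Then $|\lambda(p)|\le\lambda_0$ on $\cP$. At the point $b_0:=(1-p_0\sigma)/\lambda_0$, we have
\[
p\sigma+\lambda(p)b_0=\Big(p-\frac{\lambda(p)}{\lambda_0}p_0\Big)\sigma+\frac{\lambda(p)}{\lambda_0}.
\]
For $\sigma$ outside a countable set, this lies in $\Z\sigma+\Z$ only when both coefficients on the right are integers, that is, when $p\equiv0,\pm p_0\pmod\Z$. The terms of $\cL_j$ with $p=0$ do not involve $b$. The classes of $p_0$ and $-p_0$ are distinct, and by parity they contribute equal principal parts at $b_0$. With $u:=\lambda_0(b-b_0)$, we get
\[
\cL_j(1;b,\sigma)=y^j\,(1+O(u)),\qquad y:=c_{1,d(p_0)}(p_0)\,u^{-d(p_0)}.
\]
Since $P_t^+(y,y^2,\dots,y^t)=y^t$, the function $\cV_t^+(1;b,\sigma)$ has a pole at $b=b_0$. By Theorem \ref{thm:move}, the series $\cU_t^+$ is not quasimodular.

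\smallskip
\noindent\emph{Failure of (4).} If (4) holds, then $\nu_j=0$ for all $j$ by Corollary \ref{cor:nu}. We exclude this by an argument similar in spirit to the one-variable case of \cite{DK}.

For small $X\neq0$ and $p\in\cP_0$, the function $1+Xf(v)$ has exactly $d(p)$ zeros near $-p$. Let $v_1,\dots,v_D$ be all of these zeros, where $D=\sum_{p\in\cP_0}d(p)=\deg R$, and let $p_n$ be the element of $\cP_0$ belonging to $v_n$. Integration by parts on a small fixed circle around $-p$ gives
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}jc_{j,1}(p)X^j=\frac1{2\pi i}\oint\log(1+Xf(v))\,dv=-\sum_{n:\,p_n=p}(v_n+p).
\]
Multiply by $\lambda(p)$ and sum over $p\in\cP_0$. The left side vanishes, so the functions $\beta_n:=e(v_n)$ satisfy
\begin{equation}\label{eq:mult}
\prod_{n=1}^D\beta_n^{\lambda(p_n)}=e(-p^*),\qquad p^*:=\sum_{p\in\cP_0}d(p)\lambda(p)\,p.
\end{equation}
Write $R=R_1/R_2$ in lowest terms. The $\beta_n$ are the roots of $R_2+XR_1$, which is irreducible over $\IC(X)$. Hence they all have the same norm from the splitting field down to $\IC(X)$. Moreover $\sum_n\lambda(p_n)=0$, by the symmetry $p\mapsto-p$. Taking norms in \eqref{eq:mult} therefore shows that $e(-p^*)$ is a root of unity. So $p^*\in\Q$, and we reach the contradiction
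\[
0=\lambda(p^*)=\sum_{p\in\cP_0}d(p)\lambda(p)^2>0.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:single}}
The function $R$ is symmetric by Theorem \ref{thm:sym}. Suppose that $\cP\not\subset\Q$. We show that $\cV_t^-$ depends on $b$ for a suitable $\lambda$, contrary to Theorem \ref{thm:move}.

\smallskip
\noindent\emph{Case (2).} Choose $\lambda$ not identically zero on $\cP$, and let $d'$ be the largest order of a pole with $\lambda(p)\ne0$. By assumption $d'<d$. The degree of $\partial_b\cL_j$ in $Y$ is at most $jd'$, and that of $\cV^-_{t-j}$ is at most $(t-j)d$. By \eqref{eq:partial}, the coefficient of $Y^{(t-1)d+d'}$ in $\partial_b\cV_t^-$ is therefore
\[
\frac12\,\cT_{t-1}\cdot\partial_b\sum_{\substack{p\in\cP_0\\ \lambda(p)\ne0}}c_{1,d'}(p)E_{d'}\big(p\sigma+\lambda(p)b,\sigma\big).
\]
Here $\cT_{t-1}\ne0$ by Lemma \ref{lem:top}. The sum is not constant in $b$: as in the preceding proof, it has a pole at $(1-p_0\sigma)/\lambda(p_0)$, where $p_0$ now maximizes $\lambda$ among the poles of order $d'$. Hence $\partial_b\cV_t^-\ne0$.

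\smallskip
\noindent\emph{Case (1).} Here $d\ge2$ and $w(0)=0$. By case (2), we may assume that some pole $p_0\in\cP_0$ of order $d$ is not rational. Choose $\lambda$ with $\lambda(p_0)>0$. Replacing $b$ by $b-p_0\sigma/\lambda(p_0)$ turns the arguments in \eqref{eq:top} into
\[
p'\sigma+\lambda(p)b,\qquad p':=p-\frac{\lambda(p)}{\lambda(p_0)}p_0.
\]
Let $\mathcal S$ be the set of $p\in\cP_0$ with $w(p)\ne0$, $p'\in\Z$, and $\lambda(p)>0$. It contains $p_0$, and $\lambda$ is injective on it. Note also that $p'\in\Z$ and $\lambda(p)=0$ together imply $p=0$, and hence $w(p)=0$.

Fix $b\in\IH$, and let $\sigma\to\infty$ along a ray in $\IH$ on which no nonzero $(p'+m)\sigma$ with $m\in\Z$ is real. For $\ell\ge2$ and $p\neq0$, the function $E_\ell(p'\sigma+\lambda(p)b,\sigma)$ tends to $\Psi_\ell(\lambda(p)b)$ if $p'\in\Z$, and to $0$ otherwise. Pairing $p$ with $-p$ and using \eqref{eq:lipschitz}, we find
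\[
\lim_{\sigma\to\infty}\cT_t\Big(b-\frac{p_0\sigma}{\lambda(p_0)},\sigma\Big)=[X^t]\exp\Bigg(\sum_{p\in\mathcal S}\sum_{m\ge1}\frac{B(m^dw(p)X)}m\,e(m\lambda(p)b)\Bigg).
\]
If $p\in\mathcal S$ minimizes $\lambda$, then the coefficient of $e(\lambda(p)b)$ on the right is $w(p)^t[X^t]B\ne0$. Hence $\cT_t$ depends on $b$. \qed

\begin{example}\label{ex:cancel}
Let $\psi(x):=x/(1-x)^2$ and
\[
R(x):=\psi(\alpha x)+\psi(x/\alpha)-2\psi(x),\qquad\text{where }\ \alpha+\alpha^{-1}=\tfrac14\big({-7}+\sqrt{-15}\big).
\]
Then $\alpha=e(p)$ is not a root of unity, so $R$ is not admissible. The choice of $\alpha$ gives $\alpha^2\psi'(\alpha^2)=2\alpha\psi'(\alpha)$, which says that the Laurent expansions of $f$ at $\pm p$ have no linear term. Hence $c_{2,1}(\pm p)=c_{2,3}(\pm p)=0$. Write $w=w(p)$, and let $\wp=E_2(p,\tau)-E_2(0,\tau)$ be the value of the Weierstrass function. Lemma \ref{lem:decomp} gives $L_1=\kappa_1+w\wp$. Since $E_4(p,\tau)=\wp^2-5E_4(0,\tau)$, it also shows that $L_2-w^2\wp^2-c_{2,2}(p)\wp$ is quasimodular. So $\wp^2$ cancels in $\cU_2=\frac12(L_1^2-L_2)$, and $\cU_2+c\,\cU_1$ is quasimodular on $\SL_2(\Z)$ for a suitable constant $c$.
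\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $R(x):=x^r/(1+ax+x^2)^k$, so that $\cU_t=\cU_{t,k,r}(a;q)$. Write $a=-2\cos(2\pi\theta)$ with $\theta\in\IC$ and $0\le\re\theta<1$. The finite poles of $R$ are $e(\pm\theta)$.

\subsection{Proof of Theorem \ref{thm:main} (1) and (2)}
Since $R(1/x)=x^{2k-2r}R(x)$, the function $R$ is symmetric exactly when $r=k$. This condition is necessary by Theorem \ref{thm:sym}, and we assume it from now on.

Suppose that $\theta\notin\Q$. Then $d=k$, and $R$ is regular at $1$. For $k\ge2$, Theorem \ref{thm:single} (1) shows that $\cU_t$ is not quasimodular. For $k=1$, choose $\lambda$ with $\lambda(\theta)\ne0$. Then $\nu_1=2\lambda(\theta)c_{1,1}(\theta)\ne0$, and Corollary \ref{cor:nu} gives the same conclusion.

If $\theta\in\Q$ has denominator $N$, then $R$ is admissible, with $d=k$ for $N\ge3$ and $d=2k$ for $N\le2$. Theorem \ref{thm:general} gives the rest of (1), all of (2), and the quasimodularity on $\Gamma_1(N)$. \qed

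\subsection{Proof of Theorem \ref{thm:main} (3)}
Let $\partial$ denote differentiation with respect to $G_2$. By Lemma \ref{lem:decomp}, $\partial L_j$ is the constant $\mu_j:=-4\pi^2\sum_{p\in\cP_0}c_{j,2}(p)$. Hence
\[
\sum_{t\ge0}\partial^h\cU_t\,X^t=\Bigg(\sum_{j\ge1}\frac{(-1)^{j-1}}j\mu_jX^j\Bigg)^{\!h}\ \sum_{t\ge0}\cU_tX^t\qquad(h\geq0).
\]
By \eqref{eq:indep}, the depth of $\cU_t$ is $\lfloor t/s\rfloor$, where $s$ is the least index with $\mu_s\ne0$.

If $N\le2$, then $f(u-\theta)=\pm(2\sin\pi u)^{-2k}$. All even Taylor coefficients of $u/\sin\pi u$ are positive, so $c_{1,2}(\theta)\ne0$ and $s=1$.

If $N\ge3$, then $\mu_j=-8\pi^2c_{j,2}(\theta)$. Here $f(u-\theta)=y^{-k}$, where $y:=2\cos(2\pi(u-\theta))+a$ is a local coordinate at $u=0$. Thus
\[
c_{j,2}(\theta)=\operatorname*{Res}_{u=0}\frac{u\,du}{y^{jk}}=[y^{jk-1}]\ u\frac{du}{dy}.
\]
With a constant $C\ne0$, we have
\[
\frac{du}{dy}=\frac{\pm1}{2\pi\sqrt{(2+a-y)(2-a+y)}}=C\exp\Bigg(\sum_{m\ge1}\Big(\frac1{(2+a)^m}+\frac{(-1)^m}{(2-a)^m}\Big)\frac{y^m}{2m}\Bigg).
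\]
For $-2<a<0$, every Taylor coefficient of the exponential is positive. For $0<a<2$, the same holds after $y\mapsto-y$. For $a=0$, the even coefficients are positive and the odd ones vanish. Since $u$ vanishes at $y=0$, we conclude that $\mu_j\ne0$ if and only if $jk\ge2$ when $a\ne0$, and if and only if $jk$ is even when $a=0$. So $s=2$ if $k=1$, or if $N=4$ and $k$ is odd, and $s=1$ otherwise. \qed

\subsection{Proof of Theorem \ref{thm:main} (4)}
It suffices to show that the stabilizer of the top weight component $F$ of $\cU_t$ lies in $\pm\Gamma_1(N)$. This is trivial for $N=1$. For $N=2$, we have $A=1$ in \eqref{eq:topgen}, so $\cT_t$ contains $e(\sigma/2)$ with a nonzero coefficient. Thus $F$ is not fixed by $\SL_2(\Z)$. The claim follows because $\Gamma_1(2)$ has index $3$.

Let $N\ge3$ and $w:=w(\theta)$. For $\xi\in\Q^2/\Z^2$ of order $N$, put
\[
F^\xi:=P_t^-\big(wE_k^\xi,\,w^2E_{2k}^\xi,\,\dots,\,w^tE_{tk}^\xi\big).
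\]
Then $F=F^{(0,\theta)}$, $F^\xi|\gamma=F^{\xi\gamma}$, and $F^{-\xi}=(-1)^{tk}F^\xi$. We have $(0,\theta)\gamma=\pm(0,\theta)$ exactly for $\gamma\in\pm\Gamma_1(N)$. So it is enough to show that $F^\xi=F^\eta$ implies $\xi=\pm\eta$. As $\SL_2(\Z)$ is transitive on the points of order $N$, we may take $\eta=(\frac1N,0)$.

If $\xi_1\in\{0,\frac12\}$, then all exponents in the $q$-expansion of $F^\xi$ lie in $\frac12\Z$. If $0<\xi_1<\frac12$, then \eqref{eq:lipschitz} gives
\[
F^\xi=\text{constant}+C(\xi_1)\,e(\xi_2)\,q^{\xi_1}+\text{higher powers of }q,
\]
where $C(\xi_1)=w^t[X^t]B$ for $k\ge2$. For $k=1$, the series $E_1^\xi$ has constant term $2\pi i(\xi_1-\frac12)$ and $B(X)=1-e(X)$, so that
\[
C(\xi_1)=\frac{(2\pi iw)^t}{t!}\Big(\big(\xi_1-\tfrac12\big)^t-\big(\xi_1+\tfrac12\big)^t\Big).
\]
In both cases $C(\xi_1)\ne0$.

Now suppose that $F^\xi=F^\eta$. Comparing the first nonconstant terms shows that $\xi=\pm(\frac1N,x)$ with $e(x)=(\pm1)^{tk}$. The set of all such $\xi$ is therefore contained in
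\[
\big\{\eta,\ -\eta,\ -(\tfrac1N,\tfrac12)\big\}.
\]
The matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ fixes $\eta$, so it preserves the set of $\xi$ with $F^\xi=F^\eta$. It sends $-(\frac1N,\frac12)$ to $-(\frac1N+\frac12,\frac12)$, which is not in the list. Hence $\xi=\pm\eta$.

Finally, $\Gamma(M)\subset\pm\Gamma_1(N)$ forces $N\mid M$, which gives the statement about the level. \qed

\end{document}
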